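\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pet}{\mathrm{Pet}}
\newcommand{\sslash}{\mathbin{/\mkern-6mu/}}
\newcommand{\bw}{\mathbf w}

\title[Rational singularities of Hessenberg varieties]
{Rational Singularities of Regular Nilpotent Hessenberg Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find a threshold for rational singularities among the regular nilpotent
Hessenberg varieties $\Hess(N,h)\subset \mathrm{GL}_n/B$. Let
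$m_1\le\dots\le m_{n-1}$ be the numbers $h(i)-i$ in increasing order. If
$h(i)-i$ is unimodal and $m_j\ge\sqrt{2j}+\frac12$ for $j\ge3$, the variety is
strongly $F$-regular in every positive characteristic and has rational
singularities over $\mathbb C$. If $m_j\le\sqrt{2j}-\frac32$ for $j\ge4$, it is
$F$-pure in no characteristic and its singularities are not rational. For
banded Hessenberg functions the transition occurs at bandwidth of order
$\sqrt n$. We also show that almost all regular nilpotent Hessenberg varieties
have non-rational singularities, although a positive proportion are normal.
As an application we obtain criteria for rational singularities of their GIT
quotients.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be the nilpotent Jordan block of size $n$, and let
$h:\{1,\dots,n\}\to\{1,\dots,n\}$ be a nondecreasing function with $h(i)>i$ for
$i<n$. The \emph{regular nilpotent Hessenberg variety} of $h$ is
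\[
X_h=\Hess(N,h)=\{V_\bullet\in \mathrm{Fl}_n : NV_i\subseteq V_{h(i)}
\text{ for all } i\}.
\]
These varieties belong to the family defined by De Mari, Procesi and Shayman
\cite{DPS}. The smallest, given by $h(i)=i+1$, is the Peterson variety $\Pet_n$,
and the largest is the flag variety itself.

Their singularities have been studied since the work of Kostant \cite{Kos} on
quantum cohomology. The Peterson variety is normal only for $n\le3$, and its
singular locus was found by Insko and Yong \cite{IY}. Abe, DeDieu, Galetto and
Harada \cite{ADGH} showed that every $X_h$ is a local complete intersection.
Abe and Insko \cite[Theorem~5.7]{AI} proved that the complex variety $X_h$ is
normal if and only if
\begin{equation}\label{eq:normal}
h(i-1)>i\quad\text{or}\quad h(i)>i+1\qquad\text{for each }1<i<n-1.
\end{equation}
Horiguchi and Shirato \cite{HS} presented the coordinate ring of the chart at
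the standard flag, and found an $A_{n-1}$ singularity for $h=(2,n,\dots,n)$.

The model for this subject is the theory of Schubert varieties, which are
Frobenius split and have rational singularities \cite{BK}. Both properties hold
for regular semisimple Lusztig varieties, by Brosnan, Hong and Lee \cite{BHL},
and the variety of all nilpotent matrices is $F$-regular (see \cite{JPS}). For
$X_h$, Frobenius splittings have been constructed on the open cell by Da Silva
and Harada \cite{DH}, and on the other cells in \cite{CDHR}. These cells are
smooth, so the splittings say nothing about the singular points. Da Silva and
Harada ask whether some splitting of the flag variety is compatible with all the
$X_h$.

The same issue arises in Geometric Invariant Theory. Ghosh and Pattanayak
\cite{GP} determined which quotients of $\Pet_n$ by its one-dimensional torus
are normal. They traced the failure of normality to the flags with
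$V_r=\ker N^r$. For larger $h$ these flags need not obstruct normality, and one
might hope that every normal $X_h$ has rational singularities.

We show that this is far from true, and we locate the transition. While
\eqref{eq:normal} holds as soon as $h(i)\ge\min(i+2,n)$, rational singularities
require some of the numbers $h(i)-i$ to be of order at least $\sqrt n$. Our main
result is that this order of magnitude is also enough.

\medskip
\noindent\textbf{Theorem A} (see Theorem~\ref{thm:A}).
\emph{Let $n\ge6$, and let $K$ be the largest integer with $K(K+1)/2\le n$.
Suppose that $\{1,\dots,n\}$ contains intervals
$J_3\supseteq J_4\supseteq\dots\supseteq J_K$ such that
\[
|J_k|\ge n-\binom{k-2}{2},\qquad\text{and}\qquad
h(i)\ge i+k\ \text{ whenever } i,\,i+k\in J_k.
\]
Then $X_h$ is strongly $F$-regular in every positive characteristic, and it has
rational singularities over $\mathbb C$.}
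\medskip

The proof uses the fact that the $n$ local equations of $X_h$, together with one
function vanishing on the singular locus, are affine-linear in a suitable set
of $n+1$ variables. Eliminating these variables leaves a determinant whose rows
are products of characteristic polynomials, indexed by a staircase. We
degenerate this determinant to a squarefree monomial by moving the staircase one
step at a time.

In the other direction we give two obstructions. Call the numbers $h(i)-i$ for
$i<n$, arranged as $m_1\le\dots\le m_{n-1}$, the \emph{exponents} of $h$ (cf.\
\cite{ST}), and put
\[
c_r=\#\{(i,j): i\le r<j\le h(i)\}\qquad(1\le r\le n-1).
\]

\noindent\textbf{Theorem B} (see Theorem~\ref{thm:B}).
\emph{If $X_h$ has rational singularities over $\mathbb C$, then
\[
\sum_{j=1}^{n-1}m_j(m_j+3)>n(n-1),\qquad\text{and}\qquad
\sum_{j=1}^n\min(c_r,j)\ge r(n-r)\ \text{ for all } r.
\]}

The second inequality is forced at the flags with $V_r=\ker N^r$, the locus
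singled out in \cite{GP}. The first shows that Theorem~A is sharp in the
following sense. Say that $h$ is \emph{unimodal} if the sequence $h(i)-i$ first
weakly increases and then weakly decreases.

\medskip
\noindent\textbf{Theorem C} (see Theorem~\ref{thm:C}).
\emph{Let $n\ge6$.
\begin{enumerate}
\item If $h$ is unimodal and $m_j\ge\sqrt{2j}+\frac12$ for all $j\ge3$, then
$X_h$ is strongly $F$-regular in every positive characteristic and has rational
singularities over $\mathbb C$.
\item If $m_j\le\sqrt{2j}-\frac32$ for all $j\ge4$, then $X_h$ is $F$-pure in no
positive characteristic and does not have rational singularities over
$\mathbb C$.
\end{enumerate}}
\medskip

Thus the curve $m_j=\sqrt{2j}$ is a threshold, and the two bounds differ only by
the additive constant $2$. The banded variety with $h(i)=\min(i+w,n)$ has
rational singularities for $6\le n\le w(w+3)/2$, and does not for
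$n\ge w(w+3)$. As $n\to\infty$, the proportion of the $X_h$ with rational
singularities tends to zero, while at least a quarter are normal. The question
of Da Silva and Harada has a negative answer for $n\ge5$.

We do not obtain a necessary and sufficient condition for an arbitrary $h$. For
example, the two bounds for banded functions differ by a factor of two in $n$.

Section~2 describes the chart at the standard flag and states the results on
singularities that we use. Theorem~A is proved in Section~3, Theorem~B in
Section~4, and Theorem~C in Section~5. Section~6 treats banded functions,
typical functions, other regular operators, and GIT quotients.

\section{Notation and Preliminaries}

We work over an algebraically closed field $\Bbbk$. Statements about rational
singularities refer to $\Bbbk=\mathbb C$. We write $[i,j]=\{i,\dots,j\}$ and
$T_k=k(k+1)/2$.

Let $B\subset G=\mathrm{GL}_n$ be the group of upper triangular matrices, and
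$U^-$ the group of lower unitriangular matrices. Let $e_1,\dots,e_n$ be the
standard basis, so that $Ne_1=0$ and $Ne_i=e_{i-1}$ for $i>1$. Let $H$ be the
space of matrices whose $(j,i)$ entry vanishes for $j>h(i)$. We give
\[
X_h=\{gB: g^{-1}Ng\in H\}
\]
the scheme structure defined by the vanishing of these entries. Over $\mathbb C$
it is reduced and irreducible (see \cite{ADGH}). It is preserved by the torus
$G_0=\lambda(\mathbb G_m)$, where
$\lambda(t)=\operatorname{diag}(t,t^2,\dots,t^n)$, and by the connected solvable
group $\Gamma=(1+N\Bbbk[N])\rtimes G_0$.

\subsection{The chart at the standard flag}

Call a nonempty interval $[i,j]\subseteq[1,n]$ \emph{admissible} if $j\le h(i)$.
Nonempty subintervals of admissible intervals are admissible. Attach a variable
$x_I$ of degree $|I|$ to each admissible interval $I$, and put $x_I=0$ for the
other intervals. Let $M$ be the matrix with
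\[
M_{ji}=x_{[i,j]}\quad(i\le j),\qquad M_{i,i+1}=1,
\]
and with zeros elsewhere.

For an interval $J$, let $\Delta_J\in\mathbb Z[x][t]$ be the characteristic
polynomial of the principal submatrix of $M$ indexed by $J$, with
$\Delta_\emptyset=1$. In a permutation contributing to this determinant, every
cycle is supported on an interval. Hence
\begin{equation}\label{eq:tiling}
\Delta_J=\sum_{\mathcal I}\ t^{\,|J\setminus\bigcup\mathcal I|}
\prod_{I\in\mathcal I}(-x_I),
\end{equation}
where $\mathcal I$ runs over the sets of pairwise disjoint admissible
subintervals of $J$. Sorting the terms by the interval, if any, that contains a
given $s\in[u,v]$, we get
\begin{equation}\label{eq:site}
\Delta_{[u,v]}=t\,\Delta_{[u,s-1]}\Delta_{[s+1,v]}
-\sum_{u\le i\le s\le j\le v}x_{[i,j]}\,\Delta_{[u,i-1]}\Delta_{[j+1,v]}.
\end{equation}
We abbreviate
\[
P_a=\Delta_{[1,a]},\qquad Q_b=\Delta_{[n-b+1,n]},\qquad
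\rho_a=\Delta_{[2,a]}(0)\ \ (a\ge1),\qquad \rho_0=0.
\]
The polynomials $P_a$ and $Q_b$ are monic of degrees $a$ and $b$. Write
\[
P_n=t^n+E_1t^{n-1}+\dots+E_n,\qquad R=\Bbbk[x]/(E_1,\dots,E_n).
\]
Each $E_k$ is homogeneous of degree $k$, and $\rho_n$ is homogeneous of degree
$n-1$. Put $Z=X_h\cap U^-B/B$.

Over $\mathbb C$, part (1) of the next lemma is the main theorem of \cite{HS},
up to relabelling. We include a proof valid in all characteristics.

\begin{lemma}\label{lem:chart}
\begin{enumerate}
\item $Z\cong\Spec R$, and $E_1,\dots,E_n$ is a regular sequence.
\item Every $\Gamma$-orbit in $X_h$ meets $Z$.
\item The ring $R[1/\rho_n]$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We argue with points in an arbitrary $\Bbbk$-algebra. If $u\in U^-$, then
$M=u^{-1}Nu$ is the sum of $N$ and a lower triangular matrix. Its characteristic
polynomial is $t^n$, and the $i$-th row of $u$ is $e_1^{\mathsf T}M^{i-1}$.
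Conversely, for any $M$ of this shape with characteristic polynomial $t^n$, the
rows $e_1^{\mathsf T}M^{i-1}$ form a matrix $u\in U^-$, and $uM=Nu$ by the
Cayley--Hamilton theorem. Imposing $M\in H$ gives $Z\cong\Spec R$.

Modulo the $x_I$ with $|I|\ge2$, the $E_k$ are, up to sign, the elementary
symmetric functions of the $n$ remaining variables. So they are part of a
homogeneous system of parameters.

(2) The complement of $\Gamma Z$ is closed and $\Gamma$-stable. If it were
nonempty, it would contain a $\Gamma$-fixed flag by Borel's theorem. The only
flag fixed by $1+N$ is the standard one, which lies in $Z$.

(3) Let $uB\in Z$ be a point with $\rho_n\ne0$, and put $M=u^{-1}Nu$. The
adjugate of $M$ is $\pm M^{n-1}$, and its $(1,1)$ entry is $\pm\rho_n$. Thus
$M^{n-1}e_1\ne0$, and $e_1$ is a cyclic vector of $M$.

It suffices to show that the map $G\to\mathfrak{gl}_n/H$, $g\mapsto g^{-1}Ng$,
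is smooth at $u$, that is, $[M,\mathfrak{gl}_n]+H=\mathfrak{gl}_n$. Let $Y$ be
orthogonal to the left side under the trace form. Then $Y$ commutes with $M$.
Since $H$ contains the upper triangular matrices, $Y$ is strictly upper
triangular. So $Y$ kills the cyclic vector $e_1$, and $Y=0$.
\end{proof}

By (1) and (2), $X_h$ is covered by open sets isomorphic to $\Spec R$. Every
local property considered below may therefore be tested on $R$.

\subsection{Rational singularities and $F$-singularities}

Let $A$ be a reduced finitely generated algebra over a perfect field of
characteristic $p$. It is \emph{$F$-pure} if $A\to A^{1/p}$ splits as a map of
$A$-modules. It is \emph{strongly $F$-regular} if, for every nonzerodivisor $g$,
the map $A\to A^{1/p^e}$ sending $1$ to $g^{1/p^e}$ splits for some $e$.

Now let $A=\Bbbk[x]/(f_1,\dots,f_n)$, where the variables have positive degrees
and the $f_i$ form a homogeneous regular sequence. Let $\mathfrak m^{[p]}$ be
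the ideal generated by the $p$-th powers of the variables. We use the following
results.

\begin{enumerate}
\item[(F1)] In characteristic $p$, the ring $A$ is $F$-pure if and only if
$(f_1\cdots f_n)^{p-1}\notin\mathfrak m^{[p]}$ \cite{Fed}.
\item[(F2)] In characteristic $p$, if $g$ is homogeneous, $A[1/g]$ is regular,
and $g(f_1\cdots f_n)^{p-1}\notin\mathfrak m^{[p]}$, then $A$ is strongly
$F$-regular \cite[Theorem~3.1]{Gla}, \cite{HH}. (The last condition says that
$1\mapsto g^{1/p}$ splits, so $A$ is reduced and $g$ is a nonzerodivisor.)
\item[(F3)] If the $f_i$ have integer coefficients and the reductions modulo all
primes are strongly $F$-regular, then the complex algebra $A$ has rational
singularities \cite{Smi}.
\item[(F4)] If $A$ has positive dimension and rational singularities, then
$\sum\deg f_i$ is smaller than the sum of the degrees of the variables
\cite{Fle,Wat}.
\item[(F5)] If a complex variety $Y$ is a local complete intersection with
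rational singularities, then its jet scheme $Y(\mathbb C[\varepsilon]/
\varepsilon^{l})$ is irreducible of dimension $l\dim Y$ for every $l\ge1$
\cite{Mus}.
\end{enumerate}

\section{$F$-regularity of Hessenberg Varieties}

Our aim is to verify (F2) with $g=\rho_n$. As in Knutson's work \cite{Knu}, we
do so by passing to initial forms.

\begin{definition}
A polynomial $f\in\mathbb Z[x]$ is \emph{split} if, for every prime $p$, the
reduction of $f^{p-1}$ modulo $p$ does not lie in $\mathfrak m^{[p]}$.
\end{definition}

The constants $\pm1$ are split. The next lemma gives two ways to produce more
split polynomials. Its second part is an identity of Glynn \cite{Gly}.

\begin{lemma}\label{lem:split}
Let $g$ be split, and let $y_1,\dots,y_l$ be distinct variables not occurring in
$g$.
\begin{enumerate}
\item If, for some weights on the variables, the part of $f$ of largest weight
is $\pm y_1\cdots y_l\,g$, then $f$ is split.
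\item Let $f_i=\sum_jA_{ij}y_j+b_i$ for $1\le i\le l$, where no $y_j$ occurs in
the $A_{ij}$ or the $b_i$. If $\det A=\pm g$, then $f_1\cdots f_l$ is split.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Modulo $p$, the part of $f^{p-1}$ of largest weight is
$(y_1\cdots y_l\,g)^{p-1}$. It contains a monomial with all exponents less than
$p$.

(2) We claim that the coefficient of $(y_1\cdots y_l)^{p-1}$ in
$(f_1\cdots f_l)^{p-1}$ is $(\det A)^{p-1}$ modulo $p$. The $b_i$ do not
contribute, for degree reasons. The top graded piece of
$\overline{\mathbb F}_p[y]/(y_1^p,\dots,y_l^p)$ is a one-dimensional
representation of $\mathrm{GL}_l$, and scalar matrices show that its character
is $\det^{p-1}$. This proves the claim for invertible matrices, hence as a
polynomial identity in the $A_{ij}$. The assertion follows.
\end{proof}

\subsection{Determinants of configurations}

For integers $a,b\ge0$ with $a+b<n$, put
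\[
\bw(a,b)=\bigl(P_aQ_b,\ \rho_aQ_b(0)\bigr)\in\mathbb Z[x][t]\oplus\mathbb Z[x].
\]
By \eqref{eq:site}, if $[a+1,n-b]$ is admissible, then $-\bw(a,b)$ is the
coefficient of $x_{[a+1,n-b]}$ in the pair $(P_n,\rho_n)$.

\begin{definition}
A \emph{configuration} is a nonempty finite set
$\Lambda\subset\mathbb Z_{\ge0}^2$ with the following two properties:
$a+b\le|\Lambda|-2$ for all $(a,b)\in\Lambda$, and $a+b'<n$ for all
$(a,b),(a',b')\in\Lambda$.

For $(a,b)\in\Lambda$, regard $\bw(a,b)$ as a row of length $|\Lambda|$. Its
entries are the coefficients of $1,t,\dots,t^{|\Lambda|-2}$ in $P_aQ_b$,
followed by $\rho_aQ_b(0)$. Let $D(\Lambda)\in\mathbb Z[x]$ be the determinant
with these rows, defined up to sign.
\end{definition}

Two moves simplify these determinants.

\begin{lemma}\label{lem:moves}
Let $\Lambda$ be a configuration with $|\Lambda|\ge4$.
\begin{enumerate}
\item \textup{(Deletion.)} If exactly one element $(a,b)\in\Lambda$ has
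$a+b=|\Lambda|-2$, then $D(\Lambda)=\pm D(\Lambda\setminus\{(a,b)\})$.
\item \textup{(Sliding.)} Let $a$ be the largest first coordinate in $\Lambda$.
For each $b$ with $(a,b)\in\Lambda$, let $\ell_b$ be the least $\ell\ge1$ with
$(a-\ell,b)\notin\Lambda$. Suppose that the $\ell_b$ are distinct and at most
$a$, and that the intervals $[a-\ell_b+1,a]$ are admissible. Form $\Lambda'$ by
replacing each such $(a,b)$ with $(a-\ell_b,b)$. If $D(\Lambda')$ is split, so
is $D(\Lambda)$.
\end{enumerate}
Statement \textup{(2)} also holds with the coordinates exchanged. In that case
$b$ is the largest second coordinate, and the intervals are
$[n-b+1,n-b+\ell_a]$.
\end{lemma}

\begin{proof}
(1) The column of $t^{|\Lambda|-2}$ has a single nonzero entry, equal to $1$.

(2) Put $z_\ell=x_{[a-\ell+1,a]}$. Apply \eqref{eq:site} with $s=v=a$ and
$u=1,2$. With the convention $\rho_0=0$, this gives
\[
\bw(a,b)=\mathbf u_b-\sum_{\ell=1}^{a}z_\ell\,\bw(a-\ell,b),
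\]
where $\mathbf u_b$ involves no $z_\ell$. (For $a=1$, the constant $\rho_1=1$
contributes only to $\mathbf u_b$.) No $z_\ell$ occurs in $P_{a'}$ or
$\rho_{a'}$ for $a'<a$. By the second property of a configuration, none occurs
in $Q_{b'}$ for a second coordinate $b'$ of $\Lambda$.

For $\ell<\ell_b$, the vector $\bw(a-\ell,b)$ is itself a row of the
determinant. Row operations therefore replace $\bw(a,b)$ with
\[
\mathbf u_b-\sum_{\ell\ge\ell_b}z_\ell\,\bw(a-\ell,b).
\]
Give $z_\ell$ the weight $n+1-\ell>0$, and give all other variables weight $0$.
The term of largest weight in this row is $-z_{\ell_b}\bw(a-\ell_b,b)$. Since
$D(\Lambda')\ne0$, the part of $D(\Lambda)$ of largest weight is
$\pm D(\Lambda')\prod_bz_{\ell_b}$. The $z_{\ell_b}$ are distinct variables not
occurring in $D(\Lambda')$, so Lemma~\ref{lem:split}(1) applies.

For the other coordinate, the same argument applies to the identity
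\[
\bw(a,b)=(tP_aQ_{b-1},0)-\sum_{\ell=1}^b x_{[n-b+1,n-b+\ell]}\,\bw(a,b-\ell).
\qedhere
\]
\end{proof}

\subsection{Staircases}

Sliding requires distinct lengths $\ell_b$. The sets
\[
\Sigma_k(a,b)=\{(a-i,b-j): i,j\ge0,\ i+j\le k-1\}\qquad(a,b\ge k-1)
\]
have this property in both directions. The set $\Sigma_k(a,b)$ has $T_k$
elements, and it is a configuration when $a+b=T_k-2<n$.

\begin{lemma}\label{lem:base}
If $n\ge6$, then $D(\Sigma_3(2,2))$ is split.
\end{lemma}

\begin{proof}
All intervals with at most two elements are admissible. Writing $ab$ for
$(a,b)$, we apply Lemma~\ref{lem:moves} as follows:
\begin{align*}
\{22,12,02,21,11,20\}
&\longrightarrow\{12,02,01,11,10\}
&&\text{(delete $22$, slide at $a=2$)},\\
&\longrightarrow\{00,01,11,10\}
&&\text{(delete $12$, slide at $b=2$)},\\
&\longrightarrow\{00,01,10\}
&&\text{(delete $11$)}.
\end{align*}
The last configuration has rows $(1,0)$, $(t-x_{[n,n]},0)$ and
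$(t-x_{[1,1]},1)$. Its determinant is $\pm1$.
\end{proof}

The next lemma enlarges a staircase one element at a time.

\begin{lemma}\label{lem:grow}
Let $k\ge3$ with $T_k\le n$, and let $a,b\ge k-1$ with $a+b=T_k-2$. Suppose that
$D(\Sigma_k(a,b))$ is split, and that every subinterval of
\[
W=[a-k+2,\ n-b+k-1]
\]
with at most $k$ elements is admissible. For $0\le r\le k$ put
\[
\Lambda_r=\Sigma_k(a+r,b)\cup\{(a+i,b+1):0\le i\le r\}.
\]
Then $D(\Lambda_r)$ is split whenever $T_k+r\le n$. If $T_{k+1}\le n$, then
\[
D(\Sigma_{k+1}(a+k,b+1))\qquad\text{and}\qquad D(\Sigma_{k+1}(a+1,b+k))
\]
are both split.
\end{lemma}

\begin{proof}
The set $\Lambda_r$ has $T_k+r+1$ elements. Both coordinates are maximal at
$(a+r,b+1)$, and
\[
a+r+b+1=T_k+r-1=|\Lambda_r|-2<n.
\]
So $\Lambda_r$ is a configuration, and $(a+r,b+1)$ can be deleted. For $r=0$
this leaves $\Sigma_k(a,b)$.

Let $r\ge1$. After the deletion, the elements with first coordinate $a+r$ are
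$(a+r,b-j)$ for $0\le j\le k-1$, and $\ell_{b-j}=k-j$. These lengths are
distinct and at most $k\le a+r$. The corresponding intervals lie in
$[a+r-k+1,a+r]\subseteq W$, so they are admissible. Sliding replaces
$\Sigma_k(a+r,b)$ with $\Sigma_k(a+r-1,b)$ and fixes the other elements. The
result is $\Lambda_{r-1}$, and the first assertion follows by induction on $r$.

Finally, $\Lambda_k=\Sigma_{k+1}(a+k,b+1)$. The other staircase is obtained by
exchanging the coordinates. The slides then use subintervals of
$[n-b-r+1,n-b-r+k]\subseteq W$.
\end{proof}

At each step we may thus move the staircase in either of two directions. We need
a sequence of choices that keeps $W$ inside prescribed intervals.

\begin{lemma}\label{lem:schedule}
Let $(\alpha_k)$ and $(\beta_k)$, $3\le k\le K$, be nondecreasing sequences of
nonnegative integers with $\alpha_k+\beta_k\le\binom{k-2}2$. Then there are
integers $u_k\ge\alpha_k$ and $v_k\ge\beta_k$ such that $u_3=v_3=0$ and
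\[
(u_{k+1},v_{k+1})-(u_k,v_k)\in\{(k-1,0),\,(0,k-1)\}\qquad(3\le k<K).
\]
\end{lemma}

\begin{proof}
Given $(u_k,v_k)$, let $k'$ be the least index with $\alpha_{k'}>u_k$, and let
$k''$ be the least index with $\beta_{k''}>v_k$. An index that does not exist is
taken to be $\infty$. Increase $u$ if $k'\le k''$, and increase $v$ otherwise.
For all $k$ we then have
\[
u_k+v_k=\frac{k(k-3)}2\ge\binom{k-2}2.
\]

Suppose that $u_l<\alpha_l$ for some $l$. Then $v_l>0$, so there is a last step
$k<l$ at which $v$ was increased. At that step $u_k\le u_l<\alpha_l$, so
$k''\le k'\le l$. Hence $v_k<\beta_l$, and
\[
\frac{l(l-3)}2=u_l+v_k+(k-1)\le(\alpha_l-1)+(\beta_l-1)+(l-2)
\le\frac{l(l-3)}2-1.
\]
This is a contradiction. The case $v_l<\beta_l$ is symmetric.
\end{proof}

\subsection{The $F$-regularity criterion}

\begin{theorem}\label{thm:A}
Let $n\ge6$, and let $K$ be the largest integer with $T_K\le n$. Suppose that
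there are intervals $[1,n]\supseteq J_3\supseteq\dots\supseteq J_K$ such that
$|J_k|\ge n-\binom{k-2}2$, and $h(i)\ge i+k$ whenever $i,i+k\in J_k$. Then $X_h$
is strongly $F$-regular in every positive characteristic and has rational
singularities over $\mathbb C$.
\end{theorem}

\begin{proof}
We have $|J_k|\ge T_k-\binom{k-2}2=3k-3\ge k+1$. Hence every subinterval of
$J_k$ with at most $k+1$ elements is admissible. Write
$J_k=[\alpha_k+1,n-\beta_k]$, choose $u_k,v_k$ by Lemma~\ref{lem:schedule}, and
put
\[
a_k=u_k+k-1,\qquad b_k=v_k+k-1.
\]
Then $(a_3,b_3)=(2,2)$ and $a_k+b_k=T_k-2$. The pair $(a_{k+1},b_{k+1})$ is
either $(a_k+k,b_k+1)$ or $(a_k+1,b_k+k)$. The interval $W$ of
Lemma~\ref{lem:grow} attached to $\Sigma_k(a_k,b_k)$ is
\[
W_k=[u_k+1,n-v_k]\subseteq J_k.
\]
By Lemmas~\ref{lem:base} and~\ref{lem:grow}, $D(\Sigma_K(a_K,b_K))$ is split.

Write $n=T_K+r$ with $0\le r\le K$. One more application of
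Lemma~\ref{lem:grow} shows that $D(\Lambda)$ is split, where
\[
\Lambda=\Sigma_K(a_K+r,b_K)\cup\{(a_K+i,b_K+1):0\le i\le r\},
\qquad|\Lambda|=n+1.
\]

Put $s=a_K+r+1=n-b_K-1$. Every $(a,b)\in\Lambda$ satisfies
\[
u_K\le a\le s-1,\qquad v_K\le b\le n-s,\qquad a+b\ge n-K-1.
\]
So the interval $[a+1,n-b]$ contains $s$, lies in $W_K$, and has at most $K+1$
elements. In particular it is admissible, and we obtain $n+1$ distinct variables
$y_{a,b}=x_{[a+1,n-b]}$.

Apply \eqref{eq:site} at $s$ to $\Delta_{[1,n]}$ and $\Delta_{[2,n]}$. It shows
that the $n+1$ polynomials $E_1,\dots,E_n,\rho_n$ are affine-linear in the
$y_{a,b}$ jointly. The coefficients of $y_{a,b}$ are the entries of $-\bw(a,b)$,
and they involve no $x_I$ with $s\in I$. The determinant of the coefficient
matrix is therefore $\pm D(\Lambda)$. By Lemma~\ref{lem:split}(2), the product
$\rho_nE_1\cdots E_n$ is split.

It follows that $\rho_n(E_1\cdots E_n)^{p-1}\notin\mathfrak m^{[p]}$ for every
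prime $p$. By Lemma~\ref{lem:chart}(3) and (F2), $R$ is strongly $F$-regular in
every positive characteristic. By (F3), it has rational singularities over
$\mathbb C$. Lemma~\ref{lem:chart} transfers both properties to $X_h$.
\end{proof}

\section{Obstructions to Rational Singularities}

The first obstruction comes from the grading of $R$. The second is a dimension
count for jets at the flags with $V_r=\ker N^r$.

\begin{theorem}\label{thm:B}
\begin{enumerate}
\item If $\sum_jm_j(m_j+3)\le n(n-1)$, then $X_h$ does not have rational
singularities. If the inequality is strict, then $X_h$ is $F$-pure in no
positive characteristic.
\item If $\sum_{j=1}^n\min(c_r,j)<r(n-r)$, then every flag in $X_h$ with
$V_r=\ker N^r$ is a non-rational singular point of $X_h$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The degrees of the $E_k$ add up to $T_n$. The degrees of the variables add
up to
\[
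\sigma=\sum_{i=1}^nT_{h(i)-i+1}=n+\frac12\sum_{j=1}^{n-1}m_j(m_j+3).
\]
The hypothesis says that $\sigma\le T_n$, so (F4) gives the first assertion. A
monomial outside $\mathfrak m^{[p]}$ has degree at most $(p-1)\sigma$. If
$\sigma<T_n$, then $(E_1\cdots E_n)^{p-1}\in\mathfrak m^{[p]}$, and (F1) gives
the second.

(2) The condition $V_r=\ker N^r$ is $\Gamma$-invariant, so it suffices to
consider a point $z\in Z$ satisfying it. Suppose that $Z$ has rational
singularities near $z$. Let $\mathbb A\supset Z$ be the affine space with
coordinates $x_I$, and put $\mathcal O=\mathbb C[\varepsilon]/\varepsilon^n$. We
regard $z$ as a constant jet. Consider
\[
E=(E_1,\dots,E_n):\mathbb A(\mathcal O)\to\mathcal O^n,\qquad
L=\bigoplus_{k=1}^n\varepsilon^k\mathcal O\subset\mathcal O^n.
\]
By (F5), the fibre $E^{-1}(0)=Z(\mathcal O)$ has dimension
$n(\dim\mathbb A-n)$ at $z$. Since $\dim L=n^2-T_n$, we get
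\begin{equation}\label{eq:upper}
\dim_zE^{-1}(L)\le n\dim\mathbb A-T_n.
\end{equation}

We now bound this dimension from below. Put $c=c_r$ and write
$\mathbb A=\mathbb A'\times\mathbb A^c$, where the coordinates on $\mathbb A^c$
are the $x_I$ with $\{r,r+1\}\subseteq I$. As $V_r$ is $N$-stable, $z=(z',0)$.
By \eqref{eq:tiling},
\begin{equation}\label{eq:cut}
P_n=P_rQ_{n-r}-\sum_{i\le r<j\le h(i)}x_{[i,j]}\,P_{i-1}Q_{n-j},
\end{equation}
and all the $P$'s and $Q$'s on the right depend only on $\mathbb A'$. In
particular, $P_r=t^r$ and $Q_{n-r}=t^{n-r}$ at $z'$.

Call a polynomial $t^l+\sum_k\gamma_kt^{l-k}\in\mathcal O[t]$ \emph{small} if
$\gamma_k\in\varepsilon^k\mathcal O$ for all $k$. Products of small polynomials
are small, and $E^{-1}(L)$ is the locus where $P_n$ is small. The locus in
$\mathbb A'(\mathcal O)$ where $P_r$ and $Q_{n-r}$ are small contains $z'$ and
is defined by $T_r+T_{n-r}$ equations. Let $Y$ be an irreducible component of it
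through $z'$.

Fix $y\in Y$. By \eqref{eq:cut}, the vectors $\xi\in\mathcal O^c$ with
$(y,\xi)\in E^{-1}(L)$ form the kernel of an $\mathcal O$-linear map
\[
\mathcal O^c\longrightarrow\mathcal O^n/L=
\bigoplus_{k=1}^n\mathcal O/\varepsilon^k.
\]
Let $C$ be its image. The dimension of $\varepsilon^iC/\varepsilon^{i+1}C$ is at
most $c$. It also equals the dimension of the socle of $\varepsilon^iC$. This is
at most $n-i$, the dimension of the socle of $\varepsilon^i(\mathcal O^n/L)$.
Hence
\[
\dim_{\mathbb C}C\le\sum_{j=1}^n\min(c,j).
\]
Over a dense open subset of $Y$ the kernels form a vector bundle. Its closure
lies in $E^{-1}(L)$ and contains $Y\times\{0\}$, hence $z$. Therefore
\[
\dim_zE^{-1}(L)\ge n\dim\mathbb A-T_r-T_{n-r}-\sum_{j=1}^n\min(c,j).
\]
Comparison with \eqref{eq:upper} gives
$\sum_j\min(c,j)\ge T_n-T_r-T_{n-r}=r(n-r)$, contrary to the hypothesis.
\end{proof}

\begin{corollary}\label{cor:cut}
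If $X_h$ has rational singularities, then $c_r\ge r(n-r)/n$ for all $r$. In
particular, $c_r\ge r$ for all $r<\sqrt n$.
\end{corollary}

\begin{proof}
The sum in Theorem~\ref{thm:B}(2) is at most $nc_r$. For $r<\sqrt n$ we have
$r(n-r)/n>r-1$.
\end{proof}

\begin{corollary}
For $n\ge5$, no Frobenius splitting of $\mathrm{Fl}_n$ is compatible with all
the $X_h$.
\end{corollary}

\begin{proof}
A compatibly split subscheme is $F$-pure. For $\Pet_n$ we have
$\sum_jm_j(m_j+3)=4(n-1)<n(n-1)$, so Theorem~\ref{thm:B}(1) applies.
\end{proof}

\section{The Threshold for Rational Singularities}

For unimodal $h$, the hypothesis of Theorem~\ref{thm:A} can be checked on the
exponents. It can then be compared directly with Theorem~\ref{thm:B}.

\begin{theorem}\label{thm:C}
Let $n\ge6$.
\begin{enumerate}
\item If $h$ is unimodal and $m_j\ge\sqrt{2j}+\frac12$ for $3\le j\le n-1$, then
$X_h$ is strongly $F$-regular in every positive characteristic and has rational
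singularities.
\item If $m_j\le\sqrt{2j}-\frac32$ for $4\le j\le n-1$, then $X_h$ is $F$-pure
in no positive characteristic and does not have rational singularities.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $3\le k\le K$, and put $j=\binom{k-2}2+k$. Then $3\le j\le T_k-3<n$, and
\[
2j=k^2-3k+6>\left(k-\tfrac32\right)^2.
\]
Hence $m_j>k-1$, so at least $n-j$ indices $i$ satisfy $h(i)-i\ge k$. By
unimodality they form an interval $[i_k,i'_k]$. Put $J_k=[i_k,i'_k+k]$. Then
\[
|J_k|\ge n-j+k=n-\binom{k-2}2,
\]
and $h(i)\ge i+k$ whenever $i,i+k\in J_k$.

Clearly $i_{k+1}\ge i_k$. If $h(i)\ge i+k+1$, then $h(i+1)\ge(i+1)+k$, so
$i'_{k+1}+1\le i'_k$. Thus $J_{k+1}\subseteq J_k$, and Theorem~\ref{thm:A}
applies.

(2) The case $j=4$ gives $m_1=\dots=m_4=1$, so
$\sum_{j\le4}m_j(m_j+3)=16<\sum_{j\le4}2j$. For $j\ge5$ we have
$m_j(m_j+3)<(m_j+\frac32)^2\le2j$. Summing gives
$\sum_jm_j(m_j+3)<n(n-1)$, and Theorem~\ref{thm:B}(1) applies.
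\end{proof}

Both bounds are attained, up to rounding, for every $n$. Indeed, let $(m_j)$ be
a sequence with $m_1=1$ and $m_{j+1}-m_j\in\{0,1\}$. Then $h(i)=i+m_{n-i}$,
$h(n)=n$, is a unimodal Hessenberg function with these exponents. This applies
to
\[
m_j=\min\bigl(j,\lceil\sqrt{2j}+\tfrac12\rceil\bigr)\qquad\text{and}\qquad
m_j=\max\bigl(1,\lfloor\sqrt{2j}-\tfrac32\rfloor\bigr).
\]
The two resulting functions differ by at most $3$ at each point, and they lie on
opposite sides of the threshold.

\section{Examples and Further Consequences}

\subsection{Banded and non-unimodal functions}

\begin{corollary}\label{cor:band}
Let $n\ge6$ and $h(i)=\min(i+w,n)$. If $2n\le w(w+3)$, then $X_h$ is strongly
$F$-regular in every positive characteristic and has rational singularities. If
$n\ge w(w+3)$, then it does not have rational singularities.
\end{corollary}

\begin{proof}
In the first case $T_{w+1}>n$, so $K\le w$, and Theorem~\ref{thm:A} applies with
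$J_k=[1,n]$. In the second case $\sum_jm_j(m_j+3)\le(n-1)w(w+3)\le n(n-1)$.
\end{proof}

By \eqref{eq:normal}, these varieties are normal for $w\ge2$. For instance,
$w=2$ and $n=10$ give a normal Hessenberg variety with non-rational
singularities.

\begin{example}
Unimodality cannot be omitted from Theorem~\ref{thm:C}(1). Let $n=2q$ with $q$
large, and let $h(i)-i=\min(n-i,\,4+|i-q|)$. For $m\ge4$, at most $3m-7$
exponents are less than or equal to $m$. Thus $m_3=3$, and
$m_j\ge(j+7)/3\ge\sqrt{2j}+\frac12$ for $j\ge4$. However,
$c_{q+4}=2+4+6+8=20$. By Corollary~\ref{cor:cut}, $X_h$ does not have rational
singularities.
\end{example}

\subsection{Typical Hessenberg varieties}

\begin{corollary}
For each $n\ge3$, at least a quarter of the complex varieties $X_h$ are normal.
The proportion of them with rational singularities tends to $0$ as
$n\to\infty$.
\end{corollary}

\begin{proof}
Encode a nondecreasing function with $h(i)\ge i$ by the Dyck path of length $2n$
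whose $i$-th down step is preceded by exactly $h(i)$ up steps. The height after
that step is $h(i)-i$. The number of such functions is the Catalan number $C_n$.
Our functions, with $h(i)>i$ for $i<n$, number $C_{n-1}\ge C_n/4$. Among them,
$C_{n-2}\ge C_{n-1}/4$ satisfy $h(i)\ge\min(i+2,n)$, and these give normal
varieties by \eqref{eq:normal}.

By Corollary~\ref{cor:cut}, it remains to show that a uniform Dyck path has
$c_r<r$ for some $r<\sqrt n$, with probability tending to $1$. Call a time
$\tau\ge9$ \emph{low} if all heights up to time $\tau$ are at most
$\sqrt\tau/3$. By a low time the path has made at least $r=\lceil\tau/3\rceil$
down steps. So $h(i)-i\le\sqrt\tau/3$ for $i\le r$, and $c_r\le\tau/9<r$.

By the ballot formula, a given initial segment of length $\tau$ ending at height
$y$ has probability tending to $(y+1)2^{-\tau}$. By Pitman's theorem \cite{Pit},
this limit is the law of the process $2\max_{i\le\tau}S_i-S_\tau$, where $S$ is
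a simple random walk. The process is bounded by $3\max_{i\le\tau}|S_i|$. By
Chung's law of the iterated logarithm \cite{Chu},
\[
\liminf_{\tau\to\infty}\ \tau^{-1/2}\max_{i\le\tau}|S_i|=0
\qquad\text{almost surely}.
\]
So the limit process almost surely has a low time. Given $\delta>0$, choose
$\tau_0$ such that it has a low time $\tau\le\tau_0$ with probability greater
than $1-\delta$. For all large $n$ the same holds for the Dyck path, and
$r\le\tau_0<\sqrt n$.
\end{proof}

\subsection{Other regular operators}

\begin{corollary}
If $h$ satisfies the hypothesis of Theorem~\ref{thm:A}, then $\Hess(S,h)$ has
rational singularities for every regular matrix
$S\in\mathfrak{gl}_n(\mathbb C)$.
\end{corollary}

\begin{proof}
The schemes $\Hess(S,h)$ are the fibres of the projective morphism
$G\times^BH\to\mathfrak{gl}_n$ between smooth varieties. The fibre over $N$ has
the expected dimension by Lemma~\ref{lem:chart}, so the morphism is flat along
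it. In a flat family, the points at which the fibre has rational singularities
form an open set \cite{Elk}. By properness, the conclusion holds for all $S$ in
a Zariski neighbourhood of $N$. Every regular matrix has a nonzero multiple
whose companion matrix lies in this neighbourhood. Scaling and conjugating $S$
do not change the isomorphism class of $\Hess(S,h)$.
\end{proof}

\subsection{GIT quotients}

We end in the setting of \cite{GP}, over $\mathbb C$. Let $\chi$ be a regular
dominant character in the root lattice, and let $\mathcal L(\chi)$ be the
corresponding ample line bundle with its natural linearization. Put
\[
X_{h,\chi}=(X_h)^{ss}_{G_0}(\mathcal L(\chi))\sslash G_0.
\]
Let $w_{K_r}$ be the longest element of $S_r\times S_{n-r}$.

\begin{corollary}\label{cor:git}
\begin{enumerate}
\item If $h$ satisfies the hypothesis of Theorem~\ref{thm:A}, then $X_{h,\chi}$
has rational singularities for every $\chi$.
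\item If $\sum_{j=1}^n\min(c_r,j)<r(n-r)$ and
$\langle w_{K_r}(\chi),\lambda\rangle>0$ for some $r$, then $X_{h,\chi}$ does
not have rational singularities.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By Boutot's theorem \cite{Bou}, rational singularities pass to good
quotients by reductive groups.

(2) Since $c_r\ge1$, the first inequality forces $2\le r\le n-2$. For such $r$
and $\chi$, Ghosh and Pattanayak construct a stable point
$z\in\Pet_n\cap Bw_{K_r}B/B$ with trivial stabilizer
\cite[proof of Theorem~4.4]{GP}. It is also a stable point of $X_h$, and it
satisfies $V_r=\ker N^r$. By Luna's slice theorem \cite{Lun}, the quotient map
is a principal $G_0$-bundle near $z$, and so it is smooth there. Rational
singularities of the quotient would then give a rational singularity at $z$.
This contradicts Theorem~\ref{thm:B}(2).
\end{proof}

\begin{example}
Let $h(i)=\min(i+2,n)$ with $n\ge12$. Then $X_h$ is normal, and hence so is
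every $X_{h,\chi}$. We have $c_5=3$ and $\sum_j\min(3,j)=3n-3<5(n-5)$. By
\cite[Lemma~3.6]{GP}, the form $\langle w_{K_r}(\chi),\lambda\rangle$ takes both
signs on the regular dominant cone when $2r<n-1$, which holds for $r=5$. So for
suitable $\chi$ the quotient is normal and has non-rational singularities.
\end{example}

\begin{thebibliography}{CDHR}

\bibitem[ADGH]{ADGH} H.~Abe, L.~DeDieu, F.~Galetto and M.~Harada,
\emph{Geometry of Hessenberg varieties with applications to Newton--Okounkov
bodies}, Selecta Math. \textbf{24} (2018).

\bibitem[AI]{AI} H.~Abe and E.~Insko, \emph{On singularity and normality of
regular nilpotent Hessenberg varieties}, arXiv:2212.13817.

\bibitem[Bou]{Bou} J.-F.~Boutot, \emph{Singularit\'es rationnelles et quotients
par les groupes r\'eductifs}, Invent. Math. \textbf{88} (1987).

\bibitem[BK]{BK} M.~Brion and S.~Kumar, \emph{Frobenius Splitting Methods in
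Geometry and Representation Theory}, Birkh\"auser, 2005.

\bibitem[BHL]{BHL} P.~Brosnan, J.~Hong and D.~Lee, \emph{Geometry of regular
semisimple Lusztig varieties}, arXiv:2504.15868.

\bibitem[Chu]{Chu} K.~L.~Chung, \emph{On the maximum partial sums of sequences
of independent random variables}, Trans. Amer. Math. Soc. \textbf{64} (1948).

\bibitem[CDHR]{CDHR} M.~Cummings, S.~Da Silva, M.~Harada and J.~Rajchgot,
\emph{Gr\"obner geometry for regular nilpotent Hessenberg Schubert cells},
arXiv:2305.19335.

\bibitem[DH]{DH} S.~Da Silva and M.~Harada, \emph{Geometric vertex
decomposition, Gr\"obner bases, and Frobenius splittings for regular nilpotent
Hessenberg varieties}, arXiv:2207.08573.

\bibitem[DPS]{DPS} F.~De Mari, C.~Procesi and M.~Shayman, \emph{Hessenberg
varieties}, Trans. Amer. Math. Soc. \textbf{332} (1992).

\bibitem[Elk]{Elk} R.~Elkik, \emph{Singularit\'es rationnelles et
d\'eformations}, Invent. Math. \textbf{47} (1978).

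\bibitem[Fed]{Fed} R.~Fedder, \emph{$F$-purity and rational singularity},
Trans. Amer. Math. Soc. \textbf{278} (1983).

\bibitem[Fle]{Fle} H.~Flenner, \emph{Rationale quasihomogene Singularit\"aten},
Arch. Math. \textbf{36} (1981).

\bibitem[GP]{GP} A.~Ghosh and S.~Pattanayak, \emph{Geometric Invariant Theory of
Peterson Varieties}, arXiv:2608.26695.

\bibitem[Gla]{Gla} D.~Glassbrenner, \emph{Strong $F$-regularity in images of
regular rings}, Proc. Amer. Math. Soc. \textbf{124} (1996).

\bibitem[Gly]{Gly} D.~G.~Glynn, \emph{The modular counterparts of Cayley's
hyperdeterminants}, Bull. Austral. Math. Soc. \textbf{57} (1998).

\bibitem[HH]{HH} M.~Hochster and C.~Huneke, \emph{Tight closure and strong
$F$-regularity}, M\'em. Soc. Math. France \textbf{38} (1989).

\bibitem[HS]{HS} T.~Horiguchi and T.~Shirato, \emph{Coordinate rings of regular
nilpotent Hessenberg varieties in the open opposite Schubert cell},
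arXiv:2302.06041.

\bibitem[IY]{IY} E.~Insko and A.~Yong, \emph{Patch ideals and Peterson
varieties}, Transform. Groups \textbf{17} (2012).

\bibitem[JPS]{JPS} J.~Jeffries, V.~Pandey and A.~K.~Singh, \emph{The variety of
nilpotent matrices is $F$-regular}, arXiv:2607.13787.

\bibitem[Knu]{Knu} A.~Knutson, \emph{Frobenius splitting, point-counting, and
degeneration}, arXiv:0911.4941.

\bibitem[Kos]{Kos} B.~Kostant, \emph{Flag manifold quantum cohomology, the Toda
lattice, and the representation with highest weight $\rho$}, Selecta Math.
\textbf{2} (1996).

\bibitem[Lun]{Lun} D.~Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France
\textbf{33} (1973).

\bibitem[Mus]{Mus} M.~Musta\c t\u a, \emph{Jet schemes of locally complete
intersection canonical singularities}, Invent. Math. \textbf{145} (2001).

\bibitem[Pit]{Pit} J.~W.~Pitman, \emph{One-dimensional Brownian motion and the
three-dimensional Bessel process}, Adv. Appl. Probab. \textbf{7} (1975).

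\bibitem[Smi]{Smi} K.~E.~Smith, \emph{$F$-rational rings have rational
singularities}, Amer. J. Math. \textbf{119} (1997).

\bibitem[ST]{ST} E.~Sommers and J.~Tymoczko, \emph{Exponents for $B$-stable
ideals}, Trans. Amer. Math. Soc. \textbf{358} (2006).

\bibitem[Wat]{Wat} K.~Watanabe, \emph{Rational singularities with $k^*$-action},
in: Commutative Algebra (Trento, 1981), Dekker, 1983.

\end{thebibliography}

\end{document}
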